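\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks, linkcolor=black, citecolor=blue, urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\HSC}{\operatorname{HSC}}
\newcommand{\RBC}{\operatorname{RBC}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ddbar}{\sqrt{-1}\,\partial\bar{\partial}}

\title{A Short Proof of the Wu--Yau Theorem for Pluriclosed Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Broder and Stanfield that a pluriclosed metric of negative holomorphic sectional curvature on a compact K\"ahler manifold forces the canonical bundle to be ample. The required Schwarz lemma is obtained by averaging the second derivatives of the metric rather than its curvature, so that torsion never appears. The K\"ahler--Einstein metric is then reached by applying the Aubin--Yau theorem finitely many times, with no further estimates and no passage to a limit.
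\end{abstract}

\maketitle

\section{Introduction and Main Results}
Kobayashi conjectured that a compact K\"ahler manifold $X$ without entire curves has ample canonical bundle $K_X$. The classical way to exclude entire curves is to find a Hermitian metric $\omega_h$ whose \textit{holomorphic sectional curvature}
\[
\HSC_{\omega_h}(v) \ := \ \frac{1}{|v|_h^4} \sum_{i,j,k,\ell} R_{i\bar j k \bar\ell}\, v^i \bar v^j v^k \bar v^{\ell}, \qquad 0 \neq v \in T^{1,0}X,
\]
is negative; here $R$ is the Chern curvature. When this metric is K\"ahler, the ampleness of $K_X$ was proved by Wu--Yau \cite{WuYau1} for projective $X$ and by Tosatti--Yang \cite{TosattiYang} in general (see \cite{WuYau2,Nomura} for other proofs). Yang--Zheng \cite{YangZheng} allowed Hermitian metrics at the price of a stronger curvature hypothesis. Broder--Stanfield \cite[Theorem 1.1]{BS} showed that the holomorphic sectional curvature suffices when the metric is \textit{pluriclosed}, that is, $\partial\bar\partial\omega_h=0$. The purpose of this note is to give a simpler proof of their theorem.

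\subsection*{Theorem 1.1 (Broder--Stanfield)}
\textit{Suppose that a compact K\"ahler manifold $X$ carries a pluriclosed metric $\omega_h$ with $\HSC_{\omega_h}<0$. Then $K_X$ is ample, $X$ is projective, and there is exactly one K\"ahler metric $\omega$ on $X$ with $\Ric_\omega=-\omega$.}

\medskip

The curvature hypothesis enters only through the following Schwarz lemma.

\subsection*{Theorem 1.2}
\textit{Let $X$ be a compact complex manifold of dimension $n$, and let $\omega_h$ be a pluriclosed metric with $\HSC_{\omega_h}\leq-\kappa$ for a constant $\kappa>0$. Then every K\"ahler metric $\omega_g$ on $X$ with $\Ric_{\omega_g}\geq-\omega_g$ satisfies}
\[
\omega_g \ \geq \ \frac{(n+1)\kappa}{2n}\,\omega_h .
\]

This estimate is not new. For K\"ahler $\omega_h$ it is Royden's refinement \cite{Royden} of Yau's Schwarz lemma \cite{YauSchwarz}, and for pluriclosed $\omega_h$ it is, up to the constant, a case of \cite[Corollary 3.1]{BS}. The proof in \cite{BS} starts from Lu's formula \cite{Lu} and extracts a torsion term from the skew-symmetric part of the Hessian of the map. It matches this term with the torsion in a curvature identity for pluriclosed metrics, and compares the curvature that remains with $\HSC_{\omega_h}$. The same cancellation is used by Tang \cite{Tang}, who obtains the constant above when the curvature is constant, and in the identity of Qin--Tian \cite{QinTian} as derived by Wan \cite[Proposition 3.3]{Wan}, which also implies Theorem 1.2.

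Our first simplification is to avoid creating the terms that cancel. In normal coordinates for $\omega_g$, the Laplacian of $\tr_{\omega_g}\omega_h$ contains no first derivatives of $h$. The pluriclosed condition is a linear relation among the second derivatives of $h$, and negative curvature bounds these from below along complex lines. We therefore apply Berger's averaging trick \cite{Berger} to the second derivatives themselves, where \cite{YangZheng,Wan} apply it to the curvature tensor.

The second and larger simplification is in the deduction of Theorem 1.1. Following Wu--Yau, we fix a K\"ahler form $\alpha$ and use solutions of
\begin{equation}\label{eq:twisted}
\Ric_{\omega_t} \ = \ t\alpha-\omega_t .
\end{equation}
In \cite{BS}, as in \cite{WuYau1,TosattiYang}, the Schwarz lemma begins a chain of uniform estimates, of all orders, which produces a smooth limit of the $\omega_t$. This is done once to show that $K_X$ is nef and again to show that it is ample. The continuity method of \cite{WuYau2} merges the two stages but keeps the estimates. One can trade the estimates for the numerical characterization of the K\"ahler cone \cite{DemaillyPaun} (cf.\ \cite{Nomura}), which is itself a deep theorem.

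None of this is needed. If $\alpha$ is chosen small, Theorem 1.2 gives $\omega_t>\alpha$ whenever $t\geq0$. Then \eqref{eq:twisted} gives $\Ric_{\omega_t}<(t-1)\alpha$, which is precisely what the Aubin--Yau theorem requires to solve \eqref{eq:twisted} at $t-1$. Starting from a large integer, we arrive at $t=0$ in finitely many steps. We are not aware of an earlier use of this elementary observation in the present setting. The only theorems quoted are those of Aubin--Yau and Kodaira, stated in Section \ref{sec:proofs}. Both are also needed in \cite{BS}, and the former is applied only to forms already known to be K\"ahler.

Recent preprints reach stronger conclusions by much longer routes. Wan \cite{Wan} treats arbitrary Hermitian metrics of quasi-negative holomorphic sectional curvature on compact K\"ahler manifolds, using existence theorems for rational curves and an $(n-1)$--Hessian equation. Proofs of the Kobayashi conjecture itself, based on variational problems for holomorphic discs, are given in \cite{OpenAI,LSWZ} (see also \cite{Iwai}). We use none of these results. The Schwarz lemmas of \cite{BS} for non-K\"ahler source metrics are likewise not used, and are not reproved here.

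Sections \ref{sec:local} and \ref{sec:proofs} contain the whole proof of Theorem 1.1. Section \ref{sec:further} shows that the method also gives the more general \cite[Theorem 3.2]{BS}.

\section{The Local Calculation}\label{sec:local}
Manifolds are connected, of complex dimension $n$. In holomorphic coordinates we write $\omega_h=\sqrt{-1}\sum h_{k\bar\ell}\,dz^k\wedge d\bar z^{\ell}$ and $h_{k\bar\ell,i\bar j}:=\partial_i\partial_{\bar j}h_{k\bar\ell}$; these are ordinary partial derivatives. The Chern curvature is
\begin{equation}\label{eq:curv}
R_{i\bar jk\bar\ell} \ = \ -h_{k\bar\ell,i\bar j}+\sum_{p,q}h^{p\bar q}\,\partial_ih_{k\bar q}\,\partial_{\bar j}h_{p\bar\ell}.
\end{equation}
For a K\"ahler metric $\omega_g$, we set $\Ric_{\omega_g}=-\ddbar\log\det(g_{i\bar j})$ and $\Delta_{\omega_g}=\sum g^{i\bar j}\partial_i\partial_{\bar j}$. The two lemmas of this section concern the coordinate-dependent quantity
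\[
S \ := \ \sum_{i,k}h_{k\bar k,i\bar i}.
\]

\subsection*{Lemma 2.1}
\textit{Let $\omega_h$ be pluriclosed with $\HSC_{\omega_h}\leq-\kappa\leq0$. Then, in any holomorphic coordinates,}
\[
S \ \geq \ \frac{(n+1)\kappa}{2n}\Big(\sum_k h_{k\bar k}\Big)^2 .
\]

\begin{proof}
Contracted with $v^i\bar v^jv^k\bar v^\ell$, the last term of \eqref{eq:curv} becomes a squared norm. Hence, for all $v\in\mathbf{C}^n$,
\[
\sum_{i,j,k,\ell}h_{k\bar\ell,i\bar j}\,v^i\bar v^jv^k\bar v^\ell \ \geq \ \kappa\,|v|_h^4 .
\]
Integrate against the Gaussian density $\pi^{-n}e^{-\sum|v^i|^2}$, for which $v^i\bar v^jv^k\bar v^\ell$ has mean $\delta_{ij}\delta_{k\ell}+\delta_{i\ell}\delta_{kj}$. Together with the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:average}
S+\sum_{i,k}h_{k\bar i,i\bar k} \ \geq \ \kappa\Big(\sum_kh_{k\bar k}\Big)^2+\kappa\sum_{i,k}|h_{i\bar k}|^2 \ \geq \ \frac{(n+1)\kappa}{n}\Big(\sum_kh_{k\bar k}\Big)^2 .
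\end{equation}
For $i\neq k$, the coefficient of $dz^i\wedge d\bar z^i\wedge dz^k\wedge d\bar z^k$ in $\partial\bar\partial\omega_h$ vanishes, that is,
\[
h_{k\bar k,i\bar i}+h_{i\bar i,k\bar k} \ = \ h_{k\bar i,i\bar k}+h_{i\bar k,k\bar i}.
\]
This holds trivially for $i=k$. Summing over $i$ and $k$ shows that the left-hand side of \eqref{eq:average} equals $2S$.
\end{proof}

The second lemma is the standard first line of the Schwarz calculation (cf.\ the proof of \cite[Proposition 3.3]{Wan}).

\subsection*{Lemma 2.2}
\textit{Let $\omega_g$ be K\"ahler, let $\omega_h$ be Hermitian, and put $u:=\tr_{\omega_g}\omega_h=\sum g^{k\bar\ell}h_{k\bar\ell}$. At a point $x$, choose normal coordinates for $\omega_g$ that diagonalize $\omega_h$, so that $g_{i\bar j}=\delta_{ij}$, $dg_{i\bar j}=0$ and $h_{i\bar j}=\lambda_i\delta_{ij}$ at $x$. Then, at $x$,}
\[
\Delta_{\omega_g}u \ = \ \sum_k(\Ric_{\omega_g})_{k\bar k}\,\lambda_k+S .
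\]

\begin{proof}
The first derivatives of $g$ vanish at $x$, so $\Delta_{\omega_g}u=\sum_{i,k}\lambda_k\,\partial_i\partial_{\bar i}g^{k\bar k}+S$. For the same reason, and because $d\omega_g=0$,
\[
\sum_i\partial_i\partial_{\bar i}g^{k\bar k} \ = \ -\sum_ig_{k\bar k,i\bar i} \ = \ -\sum_ig_{i\bar i,k\bar k} \ = \ -\partial_k\partial_{\bar k}\log\det(g_{i\bar j}). \qedhere
\]
\end{proof}

\section{Proofs of Theorem 1.1 and Theorem 1.2}\label{sec:proofs}

\subsection*{Proof of Theorem 1.2}
At a maximum point of $u=\tr_{\omega_g}\omega_h>0$, Lemmas 2.1 and 2.2 give
\[
0 \ \geq \ \Delta_{\omega_g}u \ \geq \ -u+\frac{(n+1)\kappa}{2n}\,u^2 .
\]
Thus $u\leq\frac{2n}{(n+1)\kappa}$ on $X$, and the claim follows from $\omega_h\leq u\,\omega_g$. \hfill $\Box$

\medskip

We now recall the two classical theorems to be used. By Kodaira \cite{Kodaira}, a holomorphic line bundle on a compact complex manifold which has a metric of positive curvature is ample, and the manifold is then projective. By Aubin \cite{Aubin} and Yau \cite{YauMA}, if $\chi$ is a K\"ahler form and $\Omega$ a smooth positive volume form on a compact complex manifold, then there is a smooth real function $\varphi$ with
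\[
\omega:=\chi+\ddbar\varphi>0, \qquad \omega^n=e^{\varphi}\,\Omega .
\]
Suppose that $\eta$ and $\alpha$ are K\"ahler forms with $\Ric_\eta<t\alpha$ for some $t\in\mathbf{R}$. We may then take $\chi=t\alpha-\Ric_\eta$ and $\Omega=\eta^n$, and we find $\Ric_\omega=\Ric_\eta-\ddbar\varphi=t\alpha-\omega$. In short,
\begin{equation}\label{eq:AY}
\begin{gathered}
\text{if some K\"ahler metric $\eta$ has $\Ric_\eta<t\alpha$,}\\
\text{then some K\"ahler metric $\omega_t$ has $\Ric_{\omega_t}=t\alpha-\omega_t$.}
\end{gathered}
\end{equation}

\subsection*{Proof of Theorem 1.1}
By compactness, $\HSC_{\omega_h}\leq-\kappa$ for some $\kappa>0$. Fix a K\"ahler form $\alpha$, scaled so that $\alpha\leq\frac{\kappa}{2}\omega_h$. For an integer $m$, let $(\mathrm{P}_m)$ be the statement that some K\"ahler metric $\eta$ has $\Ric_\eta<m\alpha$. It holds for large $m$, with $\eta=\alpha$.

Suppose that $(\mathrm{P}_m)$ holds and $m\geq0$. By \eqref{eq:AY}, there is a K\"ahler metric $\omega_m$ with $\Ric_{\omega_m}=m\alpha-\omega_m\geq-\omega_m$. Theorem 1.2 gives $\omega_m>\alpha$, and so
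\[
\Ric_{\omega_m} \ = \ m\alpha-\omega_m \ < \ (m-1)\alpha .
\]
This proves $(\mathrm{P}_{m-1})$. By descending induction we reach $m=0$, where $\Ric_{\omega_0}=-\omega_0$. The metric that $\omega_0$ induces on $K_X$ has curvature form $\omega_0>0$, so $K_X$ is ample and $X$ is projective.

Uniqueness is Calabi's classical argument. If also $\Ric_\omega=-\omega$, then $\psi:=\log(\omega^n/\omega_0^n)$ satisfies $\omega=\omega_0+\ddbar\psi$. At a maximum point of $\psi$ we have $\omega\leq\omega_0$, whence $\psi\leq0$ on $X$. By symmetry $\psi\geq0$, and therefore $\omega=\omega_0$. \hfill $\Box$

\section{The Non-Positive and Tempered Cases}\label{sec:further}
Let $\nabla$ be the Chern connection of a Hermitian metric $\omega_h$. Put $\Gamma_{ik}:=\nabla_{\partial_i}\partial_k$, so that the torsion is $T_{ik}=\Gamma_{ik}-\Gamma_{ki}$. For $\tau\geq0$, Broder--Stanfield \cite{BS} define the \textit{tempered real bisectional curvature} of a non-zero, non-negative Hermitian tensor $\xi$ by
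\[
\RBC^\tau_{\omega_h}(\xi) \ := \ \frac{1}{|\xi|_h^2}\sum_{i,j,k,\ell}\Big(R_{i\bar jk\bar\ell}-\frac{1-\tau}{4}\,h\big(T_{ik},\overline{T_{j\ell}}\big)\Big)\,\xi^{i\bar j}\xi^{k\bar\ell}.
\]
They obtain Theorem 1.1 as part of the following statement \cite[Theorem 3.2]{BS}.

\subsection*{Theorem 4.1 (Broder--Stanfield)}
\textit{Let $\omega_h$ be a Hermitian metric on a compact K\"ahler manifold $X$. Assume either that $\RBC^\tau_{\omega_h}\leq0$ for some $\tau\geq0$, or that $\omega_h$ is pluriclosed and $\HSC_{\omega_h}\leq0$. Then $K_X$ is nef. If the assumed inequality is strict, then $K_X$ is ample.}

\begin{proof}
Suppose that $\RBC^\tau_{\omega_h}\leq-\kappa\leq0$. In the coordinates of Lemma 2.2, take $\xi^{i\bar j}=\delta_{ij}$, so that $|\xi|_h^2=\sum\lambda_k^2\geq u^2/n$. Since $\sum|T_{ik}|_h^2\leq4\sum|\Gamma_{ik}|_h^2$, formula \eqref{eq:curv} gives
\begin{equation}\label{eq:tempered}
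S \ = \ \sum_{i,k}\big(|\Gamma_{ik}|_h^2-R_{i\bar ik\bar k}\big) \ \geq \ -|\xi|_h^2\,\RBC^\tau_{\omega_h}(\xi) \ \geq \ \frac{\kappa}{n}\,u^2 .
\end{equation}
If $\RBC^\tau_{\omega_h}<0$, compactness allows us to take $\kappa>0$. With \eqref{eq:tempered} in place of Lemma 2.1, the proof of Theorem 1.2 gives $\omega_g\geq\frac{\kappa}{n}\omega_h$, and the proof of Theorem 1.1 applies with $\alpha<\frac{\kappa}{n}\omega_h$. Together with Theorem 1.1, this settles the strict cases.

Under either non-strict hypothesis we have $S\geq0$, by \eqref{eq:tempered} or Lemma 2.1. Fix a K\"ahler form $\alpha$ and $a\in(0,1)$ with $a\,\omega_h\leq\alpha<\omega_h$. Suppose that $t>0$ and that some K\"ahler metric has Ricci form less than $t\alpha$, as is the case for large $t$. The metric $\omega_t$ of \eqref{eq:AY} has $\Ric_{\omega_t}\geq ta\,\omega_h-\omega_t$. By Lemma 2.2, the function $u=\tr_{\omega_t}\omega_h$ satisfies
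\[
\Delta_{\omega_t}u \ \geq \ ta\sum_k\lambda_k^2-u \ \geq \ \frac{ta}{n}\,u^2-u .
\]
The maximum principle gives $\omega_t\geq\frac{ta}{n}\omega_h>\frac{ta}{n}\alpha$, and so $\Ric_{\omega_t}<(1-\frac an)t\alpha$. We may therefore replace $t$ by $(1-\frac an)t$ and repeat. It follows that $2\pi c_1(K_X)+t[\alpha]=[\omega_t]$ is a K\"ahler class for arbitrarily small $t>0$, so $K_X$ is nef.
\end{proof}

\end{document}
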